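# Free group algebras in valued division rings: a short proof without completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez proved that, under Archimedean assumptions, elements $x$ of positive value in a valued division ring, whose leading terms generate a free algebra, give free generators $1+x$ of a free group algebra. We give a self-contained proof from two short lemmas. It uses no power series, completions, convex subgroups or localizations, and it does not use the Magnus–Fox embedding. It also shows that the Archimedean assumptions are unnecessary.

## 1. Introduction

### Notation

Rings are associative with $1\neq0$. Let $G$ be a group with a total order invariant on both sides. We write $G$ additively, although it need not be abelian. A *valuation* on a ring $R$ is a map $v\colon R\to G\cup\{\infty\}$ such that

$$v(a)=\infty\iff a=0,\qquad v(a+b)\ge\min\{v(a),v(b)\},\qquad v(ab)=v(a)+v(b).$$

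Then $R$ is a domain and $v(\pm1)=0$. Put $R_{\ge\gamma}=\{a: v(a)\ge\gamma\}$ and $R_{>\gamma}=\{a: v(a)>\gamma\}$. The associated graded ring is

$$\operatorname{gr}R=\bigoplus_{\gamma\in G}R_{\ge\gamma}/R_{>\gamma},$$

with multiplication induced from $R$. The *leading term* of $a\ne0$ is $\bar a=a+R_{>v(a)}\in\operatorname{gr}R$.

For $\alpha,\beta\geq 0$ in $G$, write $\alpha\ll\beta$ if $n\alpha<\beta$ for all $n\ge1$. Write $\alpha\sim\beta$ if neither $\alpha\ll\beta$ nor $\beta\ll\alpha$.

### The known result

Lichtman [L, Proposition 4] proposed a way to pass from free algebras to free group algebras in valued rings. Sánchez gave a counterexample to that statement [S1, Appendix A] and proved the following replacement, which is the main theorem of [S1]. Applications are given in [S2].

**Theorem S** (Sánchez [S1, Theorem 5.1]). *Let $D$ be a division ring with prime subring $Z$ and a nontrivial valuation $v\colon D\to G\cup\{\infty\}$. Put $Z_0=Z_{\ge0}/Z_{>0}$. Let $X\subseteq D\setminus\{0\}$, with $|X|\ge2$, satisfy:*

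1. *the map $x\mapsto\bar x$ is injective on $X$;*
2. *$v(x)>0$ for all $x\in X$;*
3. *$v(x)\sim v(y)$ for all $x,y\in X$;*
4. *the elements $\bar x$ freely generate a free $Z_0$-subalgebra of $\operatorname{gr}D$.*

*Let $k$ be any central subfield of $D$.*

*(a) If no nonzero $z\in Z$ has $v(z)\gg v(x)$ for all $x\in X$, then the elements $(1+x)^{\pm1}$ generate the free group $k$-algebra on $\{1+x\}_{x\in X}$.*

*(b) If there is such a $z$, then the elements $(1+zx)^{\pm1}$ generate the free group $k$-algebra on $\{1+zx\}_{x\in X}$.*

The condition $|X|\ge2$ is not printed in [S1], but it must be understood. The case $X=\varnothing$ is trivial, and for $|X|=1$ the statement is false. For example, $D=k=\mathbb Q$ with the $2$-adic valuation and $X=\{2\}$ satisfies (1)–(4) and falls under (a), yet the powers of $3$ are linearly dependent over $\mathbb Q$. For $X=\{x\}$, the conclusion says just that $x$ is transcendental over $k$.

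The only earlier proof I know is the one in [S1]. It reduces to real values by means of convex subgroups, and embeds a power series ring in a completion. It then quotes two results: Fox's embedding theorem [F, Theorem 4.3], and a change-of-scalars lemma of Makar-Limanov and Malcolmson [MM, Lemma 1], extended to groups in [GS]. The simplest earlier proof of Fox's theorem that I know is due to Ara and Dicks [AD, Proposition 3.1].

### What is new

Fix a set $I$. A *word* is an element of the free monoid on letters $\xi_i$ ($i\in I$), possibly the empty word. For a family $x=(x_i)_{i\in I}$ in a ring, $w(x)$ denotes the value of the word $w$ at $\xi_i=x_i$. Let $F$ be the free group on generators $t_i$ ($i\in I$).

**Theorem A.** *Let $R$ be a ring with a valuation $v$, and let $k$ be a subring of its center. Let $(x_i)_{i\in I}$, with $|I|\ge2$, be nonzero elements such that $v(x_i)>0$ and $1+x_i$ is invertible. Assume that*

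$$\pm w_1(\bar x)\pm\dots\pm w_r(\bar x)\ne0\quad\text{in }\operatorname{gr}R \tag{H}$$

*for all choices of signs and all distinct words $w_1,\dots,w_r$ of equal length, $r\ge1$. Then the $k$-algebra homomorphism*

$$\varphi\colon k[F]\to R,\qquad t_i\mapsto1+x_i,$$

*is injective.*

The main contribution is the proof, which is contained in Section 2 and quotes no outside result. Theorem S follows in a few lines (Section 3), in a stronger form: **hypothesis (3) can be deleted, and the conclusion of (a) holds in case (b) as well.**

The idea is to write any given element of $k[F]$ as a *finite* combination of elements whose images have distinct words as leading terms. No limits are taken, so no Archimedean condition is needed.

## 2. Proof of Theorem A

We use two immediate properties of leading terms.

**(L1)** For nonzero $a,b$ we have $\overline{ab}=\bar a\,\bar b$ and $\overline{-a}=-\bar a$. Since $v(x_i)>0$, the element $1+x_i$ has leading term $1$, and hence so does its inverse.

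**(L2)** If a nonempty finite sum of nonzero elements vanishes, then some nonempty subsum of their leading terms vanishes. To see this, reduce the sum modulo $R_{>\gamma}$, where $\gamma$ is the least value of a summand.

### Common denominators

Every word is uniquely of the form $w=\xi_{i_1}^{m_1}\cdots\xi_{i_r}^{m_r}$ with all $m_j\ge1$ and adjacent indices distinct. For a fixed integer $N\ge0$, define

$$e_w=(t_{i_1}-1)^{m_1}t_{i_1}^{-N}\,\cdots\,(t_{i_r}-1)^{m_r}t_{i_r}^{-N}\in k[F].$$

For the empty word, $e_w=1$.

**Lemma 1.** *Over any commutative ring $k$, every $g\in F$ of reduced length at most $N$ lies in the $k$-span $E$ of the elements $e_w$.*

*Proof.* For $n\ge-N$, the polynomial $T^{n+N}-T^N\in\mathbb Z[T]$ vanishes at $T=1$. It is therefore an integer combination of the $(T-1)^m$ with $m\ge1$. So $t_i^n-1$ is an integer combination of the elements $(t_i-1)^mt_i^{-N}$ with $m\ge1$.

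Write $g=t_{i_1}^{n_1}\cdots t_{i_r}^{n_r}$ with all $n_j\ne0$, adjacent indices distinct, and $\sum|n_j|\le N$. Applying the previous paragraph to each factor gives

$$(t_{i_1}^{n_1}-1)\cdots(t_{i_r}^{n_r}-1)\in E.$$

Multiplied out, this product is $g$ plus a signed sum of strictly shorter elements of $F$. Since $1\in E$, induction on length gives $g\in E$. ∎

### Independence over the center

**Lemma 2.** *In the setting of Theorem A, let $b_1,\dots,b_n$ be nonzero elements of $R$ with $\bar b_j=w_j(\bar x)$, where $w_1,\dots,w_n$ are distinct words. Then $b_1,\dots,b_n$ are linearly independent over $k$.*

*Proof.* Choose distinct $p,q\in I$ and an integer $L$ that is at least every length $|w_j|$. Put $u=\xi_p^L\xi_q$. The $n!$ words

$$W_\sigma=w_{\sigma(1)}\,u\,w_{\sigma(2)}\,u\cdots w_{\sigma(n)}\,u\qquad(\sigma\in S_n)$$

have equal length, and they are distinct. Indeed, the first $\xi_q$ after position $L$ in $W_\sigma$ is at position $|w_{\sigma(1)}|+L+1$. So $W_\sigma$ determines its prefix $w_{\sigma(1)}$, and hence $\sigma(1)$. Delete $w_{\sigma(1)}u$ and repeat.

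Put $y=u(x)$ and define

$$\Delta(a_1,\dots,a_n)=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\;a_{\sigma(1)}\,y\,a_{\sigma(2)}\,y\cdots a_{\sigma(n)}\,y .$$

The summands of $\Delta(b_1,\dots,b_n)$ are nonzero, and by (L1) their leading terms are $\operatorname{sgn}(\sigma)W_\sigma(\bar x)$. By (H) and (L2),

$$\Delta(b_1,\dots,b_n)\ne0.$$

The map $\Delta$ is $k$-multilinear, because $k$ is central. It vanishes when two arguments are equal, because its terms then cancel in pairs. Now suppose $\sum_l c_lb_l=0$ with $c_l\in k$. Substituting this sum for the $j$-th argument of $\Delta(b_1,\dots,b_n)$ gives $c_j\Delta(b_1,\dots,b_n)=0$. Since $R$ is a domain, $c_j=0$. ∎

### Conclusion

Let $0\ne f\in k[F]$. Choose $N$ at least the reduced length of every group element occurring in $f$. By Lemma 1,

$$f=c_1e_{w_1}+\dots+c_ne_{w_n}$$

with $n\ge1$, distinct words $w_j$, and nonzero $c_j\in k$. By (L1), the element

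$$\varphi(e_w)=x_{i_1}^{m_1}(1+x_{i_1})^{-N}\cdots x_{i_r}^{m_r}(1+x_{i_r})^{-N}$$

has leading term $w(\bar x)$. By Lemma 2, the elements $\varphi(e_{w_j})$ are linearly independent over $k$. Hence $\varphi(f)\ne0$, which proves Theorem A. ∎

## 3. Proof of Theorem S

**Corollary B.** *In the setting of Theorem S, assume only (1), (2) and (4). Then for every nonzero $z\in Z$ and every central subfield $k$, the elements $(1+zx)^{\pm1}$ generate the free group $k$-algebra on $\{1+zx\}_{x\in X}$.*

*Proof.* Take $I=X$. By (1) and (4), the elements $w(\bar x)$, indexed by all words $w$, are linearly independent over $Z_0$. In particular, the family $(x)_{x\in X}$ satisfies (H).

Since $z$ is central, replacing each $x$ by $zx$ multiplies a signed sum of words of length $d$ by $\bar z^{\,d}$, which is a unit of $\operatorname{gr}D$. So $(zx)_{x\in X}$ also satisfies (H).

Finally, $v(z)\ge0$, since $z$ is a sum of terms $\pm1$. Thus $v(zx)>0$, so $1+zx$ is nonzero and hence invertible. Apply Theorem A. ∎

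Taking $z=1$ gives part (a) of Theorem S. Taking $z$ as in (b) gives part (b). This completes the proof of Theorem S.

## 4. Two complements

Nothing in this section is needed above.

### An example in which (3) fails

Let $G=\mathbb Z[s^{\pm1}]\rtimes\mathbb Z$, with $(f,m)+(f',m')=(f+s^mf',\,m+m')$. Call $(f,m)$ positive if $m>0$, or if $m=0$ and $f$ has positive top coefficient. This makes $G$ an ordered group. Put $\alpha=(1,0)$ and $\beta=(0,1)$, so that $0<\alpha\ll\beta$. We have

$$n_0\alpha+\beta+n_1\alpha+\dots+\beta+n_r\alpha=\Big(\sum_j n_js^j,\ r\Big),$$

so distinct words in $\alpha,\beta$ give distinct elements of $G$.

Take a valued division ring with value group $G$, such as the Malcev–Neumann ring $\mathbb Q((G))$, and elements $x,y$ of values $\alpha,\beta$. Distinct words in $\bar x,\bar y$ are nonzero and have distinct degrees, so (H) holds. By Theorem A, $1+x$ and $1+y$ are free generators of a free group algebra over the center. Theorem S does not apply to this pair.

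### Filtered rings

Sánchez also treats filtered algebras [S1, Theorems 3.2 and 4.3]. Those results follow from Lemma 1 without Lemma 2.

Let $k$ be a central subring of $R$. A *positive filtration* is defined like a valuation, except that one requires only $v(ab)\ge v(a)+v(b)$, together with $v(c)\ge0$ for $c\in k$. The rings $\operatorname{gr}k\subseteq\operatorname{gr}R$ are defined as before, and (L2) still holds. By the definition of the product in $\operatorname{gr}R$, if $\bar a_1\cdots\bar a_s\ne0$, then $a_1\cdots a_s$ is nonzero with leading term $\bar a_1\cdots\bar a_s$.

**Proposition C.** *Let $v$ be a positive filtration on $R$. Let $(x_i)_{i\in I}$ be nonzero elements such that $1+x_i$ is invertible and $v(x_i)+v((1+x_i)^{-1})>0$. If the elements $w(\bar x)$ are left linearly independent over $\operatorname{gr}k$, then $\varphi\colon k[F]\to R$, $t_i\mapsto1+x_i$, is injective.*

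*Proof.* The element $(1+x_i)^{-1}=1-x_i(1+x_i)^{-1}$ has leading term $1$. Write a nonzero $f\in k[F]$ as $\sum c_je_{w_j}$, as in Section 2. Since $\bar c_j\,w_j(\bar x)\ne0$, this is the leading term of $c_j\varphi(e_{w_j})$. No nonempty subsum of these leading terms vanishes, so $\varphi(f)\ne0$ by (L2). ∎

In [S1] it is assumed that $v(x_i)>0$ and $|v((1+x_i)^{-1})|\ll v(x_i)$, which implies our inequality. So Proposition C contains both filtered theorems, without the Archimedean conditions (3) and (4) of [S1, Theorem 4.3].

Applied to the power series ring $k\langle\langle\xi_i:i\in I\rangle\rangle$, filtered by order, Proposition C gives Fox's embedding theorem. Thus the main input of the earlier proof is a by-product here.

## 5. Comparison and credits

| Ingredient of the proof in [S1] | Here |
|---|---|
| Magnus–Fox embedding (Theorem 1.1, quoted) | Replaced by Lemma 1 |
| Change of scalars (Lemma 1.2, quoted), applied in a localization of $\operatorname{gr}D$ and again in $D$ | Replaced by Lemma 2, applied once |
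| Classification of valuations on $\mathbb Z$ (Lemma 2.1) | Not needed |
| Weighted filtrations and embeddings of completions (Lemma 3.1, Theorem 3.2) | Not needed |
| Convex jumps, their embedding in $\mathbb R$, and passage to a filtered subquotient ring (Section 4) | Not needed |

Using the Ara–Dicks proof of Fox's theorem in [S1] simplifies only the first row.

The tools used here have precedents.

- Ara and Dicks [AD, Sections 2–3] clear denominators one factor at a time in alternating products of augmentation ideals. They work inside the power series ring, by induction on the summands in Cohn's tensor decomposition of a ring coproduct. Lemma 1 is an explicit version of this idea with one exponent $N$ for all factors, which is what allows it to be used directly in a valued ring.
- The sum $\Delta$ is a specialization of a Capelli polynomial. Testing linear dependence with such polynomials is classical and is associated with Razmyslov; see, for example, [BK].
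- The use of (L2) to lift independence from $\operatorname{gr}R$ to $R$ is standard, and appears in [S1, Proposition 2.5].
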